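\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\om}{\boldsymbol{\omega}}
\begin{document}

\title{Unicellular algal growth in three dimensions:\\
Sharp nonlinear thresholds for cell wall instabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Kam--Levine model of algal growth to a three-dimensional cell with a thin, weakly strained wall. The shape, the wall thickness and the external calcium field all evolve, and no symmetry is imposed. Loosening and deposition vary as powers $\alpha$ and $\beta$ of the calcium concentration. We calculate growth rates about the expanding sphere without freezing its radius, and find two instabilities, each confined to a finite band of wave numbers. In contrast with the planar model, deposition at tips is stabilizing. We then prove that the linear thresholds govern the full nonlinear equations. The sphere is stable if $\alpha-\beta<2$ and $\alpha<(5+\nu)/(1-\nu)$, where $\nu$ is Poisson's ratio, and unstable if either inequality is reversed. The neutral dipole mode obeys a logarithmic decay law, whose coefficient we calculate. Finally, for diffusion-limited uptake, we construct cells with any number of lobes which grow without change of shape.
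\end{abstract}
\maketitle

The way in which a walled cell departs from a round shape has been modeled at several levels of detail. For the lobed alga {\it Micrasterias} there are geometrical growth laws~\cite{Pelce} and reaction-diffusion schemes~\cite{Holloway}. Kam and Levine~\cite{KL} brought in the mechanics of the wall. They linearized a planar elastic ring about a circle, froze the coefficients, and found a thickness instability which peaks at a finite wave number. Three-dimensional mechanical models have since become standard for axisymmetric tip growth~\cite{Dumais,Campas,Drake,deJong}, and stability has been examined for steady tips~\cite{Jones} and elongating cylinders~\cite{AlMosleh}. The work closest to ours is that of Calvez and Giraldi~\cite{Calvez}. They obtained the linear stability of a growing sphere under axisymmetric perturbations, for a wall of constant thickness loosened by a curvature signal, and explored the nonlinear regime numerically. We know of no nonlinear stability theorem for the growing sphere in any of these models. This paper proves a sharp one, with variable thickness and without symmetry.

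The experimental picture is the one assembled in Ref.~\cite{KL}. Turgor pressure stresses the wall, and a loosening factor lets it yield~\cite{Cosgrove}. Vesicles supply new material, and their fusion is associated with calcium, which is concentrated at growing tips~\cite{Meindl}. In the plane, a pressurized wall without bending stiffness must be circular, so the instability of Ref.~\cite{KL} relies on bending. A closed convex surface, on the other hand, cannot change its shape without stretching. We therefore work in the membrane limit, keeping the stretching and dropping both the bending stiffness and the corrections of higher order in the elastic strain.

Let the wall have metric $g_{ab}$, curvature tensor $b_{ab}$ (positive on a sphere), outward normal ${\bf n}$ and thickness $h$. Its tension $N^{ab}$ balances the turgor pressure $P>0$,
\begin{equation}
\nabla_aN^{ab}=0,\qquad N^{ab}b_{ab}=P. \label{Balance}
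\end{equation}
As in Ref.~\cite{KL}, the unstressed lengths relax toward the stressed ones at a rate $\Gamma$, and material is added at a rate $\chi$. For small elastic strain, the rate of strain $d$ is then $\Gamma$ times the strain given by Hooke's law:
\begin{equation}
d_{ab}\equiv\nabla_{(a}v_{b)}+v_nb_{ab}=\frac{\Gamma}{Eh}\left[(1+\nu)N_{ab}-\nu g_{ab}\tr N\right],\qquad
\frac{dh}{dt}=\chi-h\tr d. \label{Flow}
\end{equation}
Here $(v,v_n)$ is the material velocity, $d/dt$ follows the material, $E$ is Young's modulus and $-1<\nu\le1/2$. These equations have the form of those for a viscous sheet~\cite{Fliert,Campas}. The calcium concentration $C$ is harmonic outside the cell, tends to $C_\infty$ at infinity, and is absorbed according to $D\,\partial C/\partial n=kC$. We take
\begin{equation}
\Gamma=\Gamma_*C^\alpha,\qquad \chi=\chi_*(t)C^\beta,\qquad \int\chi\,dA=h_0\int\tr d\,dA. \label{Kinetics}
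\end{equation}
The last condition fixes $\chi_*$ so that a mean thickness $h_0$ is maintained, as is also required in Ref.~\cite{KL}. The spectrum plotted there has uptake, loosening and deposition all proportional to one shifted concentration, which corresponds to $\alpha=\beta=1$.

We begin by removing the overall growth. Write the wall as ${\bf X}_c(t)+R(t){\bf X}$, where ${\bf X}=(1+\eta)\om$ and $\om$ runs over the unit sphere. The center and the radius are chosen so that $\eta$ contains no spherical harmonics of degree $l=0,1$. We set
\[
h=h_0(1+\theta),\qquad \tau=\ln\frac{R}{R(0)},\qquad \delta=\frac{D}{kR}=\delta_0e^{-\tau},\qquad \mu=\frac1{1-\nu},\qquad\rho=\frac{1+\nu}{1-\nu}.
\]
The limit $\delta_0=0$ is diffusion-limited uptake. Measuring lengths in units of $R$ and tensions in units of $PR/2$ replaces $P$ by $2$ in (\ref{Balance}).

Let $Gf$ be minus the normal derivative of the decaying harmonic function with values $f$ on the wall. The uptake condition reads $(1+\delta G)C=\delta C_\infty G1$. Dividing by the value $C_0=\delta C_\infty/(1+\delta)$ for a sphere, we obtain
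\begin{equation}
q\equiv C/C_0=1+(1+\delta G)^{-1}(G1-1). \label{Calcium}
\end{equation}
Hereafter $(v,v_n)$ denotes the velocity whose rate of strain is
\begin{equation}
d=\frac{q^\alpha}{1+\theta}\left[\tfrac12g\tr N+\rho\left(N-\tfrac12g\tr N\right)\right]. \label{Strain}
\end{equation}
The velocity per unit $\tau$ is $\Lambda(v,v_n)$ for some number $\Lambda$. It must equal ${\bf e}+(1+\eta+\eta_\tau)\om+w^a\partial_a{\bf X}$, where ${\bf e}$ is the velocity of the center and $w$ is that of a material point across the unit sphere. Taking components, and using (\ref{Kinetics}) for the thickness, gives
\begin{align}
\eta_\tau&=\frac{\Lambda v_n-{\bf e}\cdot{\bf n}}{\om\cdot{\bf n}}-1-\eta, \label{Shape}\\
g_{ab}w^b&=\Lambda v_a-{\bf e}\cdot\partial_a{\bf X}-(1+\eta+\eta_\tau)\partial_a\eta, \label{Drift}\\
\theta_\tau+w\cdot\nabla\theta&=\Lambda\left[\frac{\langle\tr d\rangle}{\langle q^\beta\rangle}\,q^\beta-q^\alpha\tr N\right], \label{Thickness}
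\end{align}
where $\langle\cdot\rangle$ is the average over the wall. The four numbers $\Lambda,{\bf e}$ are fixed by requiring that $\eta_\tau$ have no part with $l\le1$. The pressure, which may depend on time, now enters only the relation between $t$ and $\tau$. The expanding sphere is the solution $z\equiv(\eta,\theta)=0$.

We can now calculate the growth rates. Let $\eta$ and $\theta$ be harmonics of degree $l\ge2$, and put $L=l(l+1)$. The decaying harmonic function equal to $1$ on the wall is $r^{-1}+\eta\,r^{-l-1}$ to first order. Hence $G1=1+(l-1)\eta$, while $G=l+1$ on the sphere, and
\begin{equation}
q=1+f_l\,\eta,\qquad f_l=\frac{l-1}{1+\delta(l+1)}.
\end{equation}
This is the familiar enhancement of a diffusive flux at a protrusion~\cite{Mullins}. Next, the sum of the principal curvatures is $2+(L-2)\eta$. The traceless tensor $U[\eta]=\nabla\nabla\eta+\frac12L\eta\,g$ satisfies
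\begin{equation}
\operatorname{div}U[\eta]=-\tfrac12(L-2)\nabla\eta, \label{Div}
\end{equation}
so that (\ref{Balance}) is solved by $N=[1-\frac12(L-2)\eta]g-U[\eta]$. To first order $\Lambda=1$, and the rate of strain is $(1+\eta_\tau)g_{ab}+\nabla_{(a}w_{b)}$. Comparing its traceless part with (\ref{Strain}) gives $w=-\rho\nabla\eta$. Its trace and equation (\ref{Thickness}) then yield
\begin{equation}
\eta_\tau=-A_l\eta-\theta,\qquad \theta_\tau=B_l\eta,\qquad
A_l=\mu L-1-\alpha f_l,\qquad B_l=L-2-2(\alpha-\beta)f_l. \label{Linear}
\end{equation}
With a curvature signal in place of $f_l$, the coefficient $A_l$ reproduces the criterion of Ref.~\cite{Calvez} for constant thickness. In the remaining degrees we have $\eta=0$. There $\theta_\tau=-2\theta$ for $l=0$ and $\theta_\tau=0$ for $l=1$. The thickness dipole is thus neutral, like the $m=1$ mode of Ref.~\cite{KL}.

No coefficient has been frozen in (\ref{Linear}). As the cell grows, $\delta\to0$. At $\delta=0$ the perturbations are exact powers $R^\lambda$, with
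\begin{equation}
\lambda_\pm=\tfrac12\left(-A_l\pm\sqrt{A_l^2-4B_l}\right),\qquad A_l=(l-1)(\alpha_l-\alpha),\qquad B_l=(l-1)\left[l+2-2(\alpha-\beta)\right], \label{Rates}
\end{equation}
where $\alpha_l=3\mu+\mu(l-1)+(2\mu-1)/(l-1)$ is strictly increasing for $l\ge2$. [From here on, $A_l$ and $B_l$ are the values at $\delta=0$.]

First, suppose that loosening is sufficiently more sensitive to calcium than deposition is. The modes $2\le l<2(\alpha-\beta)-2$ then have $B_l<0$ and grow monotonically. Since $\theta=B_l\eta/\lambda_+$, their tips are {\it thin}. Raising $\beta$ raises $B_l$, which can never raise $\operatorname{Re}\lambda_+$. This reverses the planar mechanism, in which thick spots become tips and are reinforced by deposition.

A second instability occurs when $\alpha>\alpha_l$. If $B_l>0$, it sets in as an oscillation of frequency $\sqrt{B_l}$ in $\ln R$, which has no counterpart at constant thickness. Both bands are finite, and $\lambda_+\to-(1-\nu)$ as $l\to\infty$. For large $\alpha$ the fastest mode is $l=\frac12(1-\nu)\alpha+O(1)$~\cite{PeakNote}. In both bands the first mode to go unstable is $l=2$, so all modes with $l\ge2$ decay precisely when
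\begin{equation}
\alpha-\beta<2\qquad\text{and}\qquad \alpha<\alpha_2=\frac{5+\nu}{1-\nu}. \label{Criterion}
\end{equation}
In particular, the kinetics $\alpha=\beta=1$ lies on the stable side in three dimensions.

This calculation does not decide the fate of the cell. The dipole is neutral, and the transport term in (\ref{Thickness}) loses a derivative which nothing restores. We will show that (\ref{Criterion}) is nevertheless the true threshold. Let $|\cdot|_j$ be the norm of the Sobolev space $H^j$ on the unit sphere, and define
\[
\|z\|=|\eta|_4+|\theta|_3,\qquad \|z\|_*=|\eta|_5+|\theta|_3 .
\]
Write the $l=1$ part of $\theta$ as $x={\bf p}\cdot\om$, with $p=|{\bf p}|$, and let $P_l$ be the Legendre polynomials. The first two results hold for every $\delta_0\ge0$.

\medskip\noindent
(I) {\it Assume (\ref{Criterion}). If $\|z(0)\|$ is small enough, there is a unique solution for all $\tau\ge0$. It satisfies $\|z(\tau)\|\le{\rm const}\,\|z(0)\|$ and $\|z(\tau)\|\to0$. Either $\|z\|$ decays as a power of $R$, or}
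\begin{equation}
p^2\sim\frac{5B_2}{8\Sigma\ln R},\qquad
\eta=-\frac{5\,P_2({\bf p}\cdot\om/p)+o(1)}{12\,\Sigma\ln R},\qquad \Sigma\equiv A_2+B_2+\rho>0. \label{LogLaw}
\end{equation}
{\it The second alternative holds, for example, whenever $z(0)$ is a small nonzero thickness dipole.}

\medskip\noindent
(II) {\it Assume that either inequality in (\ref{Criterion}) is strictly reversed. Then there is an $\epsilon_0>0$ such that arbitrarily small smooth initial data can be found whose solutions reach $\|z\|=\epsilon_0$.}

\medskip\noindent
(III) {\it Let $\delta_0=0$ and $l\ge2$, and let $\vartheta,\phi$ be polar angles. For each small $s\ne0$ there are exact solutions of the following two kinds.

(a) Given $\alpha$, there is a $\beta=\alpha-\frac12(l+2)+O(s)$ with a solution independent of $\tau$. It has $\eta=sY+O(s^2)$, where $Y=\sin^l\!\vartheta\cos l\phi$ for odd $l$ and $Y=P_l(\cos\vartheta)$ for even $l$.

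(b) Given $\alpha-\beta<2$, there is an $\alpha=\alpha_l+O(s)$ with a solution which depends on $\tau$ only through $\phi-\Omega\tau$. It has $\eta=s\sin^l\!\vartheta\cos l(\phi-\Omega\tau)+O(s^2)$ and $l\Omega=\sqrt{B_l}+O(s)$.}

\medskip
In (b), the $l$ lobes keep their shape while traveling around the equator relative to the wall material. In the proofs, $\lesssim$ hides constants independent of the solution and of $\delta$, and $c_0$ stands for various positive constants.

We must first show that (\ref{Shape})--(\ref{Thickness}) are well defined near the sphere. Let $\cK$ be the six-dimensional space of tangent fields of degree $1$, which are the tangential parts of the rigid motions of the sphere. Let $\Pi$ be the orthogonal projection onto $\cK^\perp$. Tangent fields are spanned by the gradients $\nabla Y$ of harmonics and their $90^\circ$ rotations. Traceless tensors are spanned by the $U[Y]$ with $l\ge2$ and their $45^\circ$ rotations. By (\ref{Div}) and its adjoint, the two linear maps
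\begin{align*}
N&\mapsto(\Pi\nabla_aN^{ab},\,N^{ab}b_{ab}), & H^2&\to(H^1\cap\cK^\perp)\times H^2,\\
(v,v_n)&\mapsto\nabla_{(a}v_{b)}+v_nb_{ab}, & (H^3\cap\cK^\perp)\times H^2&\to H^2,
\end{align*}
are therefore isomorphisms at $\eta=0$. Their coefficients are analytic functions of $\eta\in H^4$ with values in the algebra $H^2$. Both maps thus have analytic inverses for small $\eta$.

The first inverse solves (\ref{Balance}) up to a residual $f^b=\nabla_aN^{ab}$ in $\cK$. For any rigid motion ${\bf V}$, integration by parts gives
\[
\int f^bV_b\,dA=\int N^{ab}b_{ab}V_n\,dA=2\int V_n\,dA=0 .
\]
This pairing of $\cK$ with the rigid motions is nondegenerate at $\eta=0$, and hence nearby, so $f=0$. The second inverse determines the velocity. The condition $v\in\cK^\perp$ removes the six rigid motions, and uniqueness is always meant in this frame. The concentration $q\in H^2$ is also analytic in $\eta$, uniformly in $\delta\ge0$~\cite{CalciumNote}. Lastly, the linear system for $\Lambda$ and ${\bf e}$ is diagonal and invertible at $z=0$. The model therefore takes the form
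\begin{equation}
z_\tau=M_\delta z+Q(z)-T_{w(z)}z,\qquad T_wz\equiv(0,\,w\cdot\nabla\theta), \label{Abstract}
\end{equation}
where $M_\delta$ is the linear operator found above. The maps $Q$ and $w$ are analytic from a ball in $H^4\times H^2$ into $H^2$, with $Q(0)=0$, $Q'(0)=0$ and $w(0)=0$.

Rotational symmetry supplies one more derivative. If $\partial$ is an infinitesimal rotation, then $\partial Q(z)=Q'(z)\partial z$. We identify the dipole $x$ with the state $(0,x)$ and put $\zeta=z-x$. Then $\partial[Q(z)-Q(x)]=Q'(z)\partial\zeta+[Q'(z)-Q'(x)]\partial x$, and similarly for $w$. It follows that
\begin{equation}
|Q(z)|_3\lesssim\|z\|\|z\|_*,\quad |w(z)|_3\lesssim\|z\|_*,\quad
|Q(z)-Q(x)|_3\lesssim\|z\|\|\zeta\|_*,\quad |w(z)-w(x)|_3\lesssim\|\zeta\|_*. \label{Tame}
\end{equation}
The formula for $f_l$ also gives $|(M_\delta-M_0)z|_3\lesssim\min(\|z\|,\delta\|z\|_*)$.

Next we construct an energy, with a cross term of the kind used for compressible flow~\cite{Matsumura}. Let $\cE$ be a rotation-invariant quadratic form in which each harmonic of degree $l\ge l_0$ contributes $L^3(L\eta^2+2\eta\theta+\theta^2)$. The contributions of the finitely many lower degrees will be chosen later. We write $\cE(\cdot,\cdot)$ for the associated bilinear form. By (\ref{Linear}), each high harmonic contributes to $\cE(M_0z,z)$ the amount
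\[
-L^3\left[\mu(L\eta)^2+\mu(L\eta)\theta+\theta^2\right]+O(1/l)\,L^3\left[(L\eta)^2+\theta^2\right].
\]
The first bracket is positive definite because $0<\mu<4$. For large $l_0$ we therefore have
\begin{equation}
\cE(M_0\xi,\xi)\le-c_0\|\xi\|_*^2\qquad\text{if $\xi$ contains only degrees $l\ge l_0$}. \label{Coercive}
\end{equation}
Integration by parts~\cite{TransportNote} shows that
\begin{equation}
|\cE(T_w\xi,\xi)|\lesssim|w|_3\|\xi\|^2,\qquad |\cE(F,\xi)|\lesssim|F|_3\|\xi\|_*. \label{Transport}
\end{equation}
Any solution of $\xi_\tau=M_0\xi-T_w\xi+F$ thus obeys
\begin{equation}
\frac{d\cE(\xi)}{d\tau}\le2\cE(M_0\xi,\xi)+{\rm const}\left(|w|_3\|\xi\|^2+|F|_3\|\xi\|_*\right). \label{Energy}
\end{equation}
Taking $\cE$ positive and $\xi=z$, we find $d\cE/d\tau\le-c_0\|z\|_*^2+{\rm const}\,\cE$ as long as $\|z\|$ is below a small fixed bound. This gives a unique solution, which persists until that bound is reached~\cite{ExistenceNote}. In particular $\|z(\tau)\|\lesssim\|z(0)\|$ on any fixed interval $[0,\tau_0]$. We fix $\tau_0$ so late that $\delta$ is as small as we need thereafter.

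Suppose also that $z(0)$ is $\epsilon$ times a fixed finite sum of harmonics, and let $z_{\rm lin}$ solve the linearized equations with the same data. We apply (\ref{Energy}) to $\xi=z-z_{\rm lin}$. The forcing satisfies $|F|_3\lesssim\|\xi\|+\epsilon\|\xi\|_*+\epsilon^2$, and so
\begin{equation}
\|z-z_{\rm lin}\|\lesssim\epsilon^2\qquad\text{on }[0,\tau_0]. \label{Approx}
\end{equation}

We can now prove (II), by Chetaev's method. By (\ref{Rates}), $M_0$ has an eigenvalue with positive real part. Choose $\lambda_*>0$ smaller than this real part and different from the real part of every eigenvalue with $l<l_0$. Lyapunov's equation then supplies the low-degree part of $\cE$, in such a way that $\cE((M_0-\lambda_*)z,z)\le-c_0\|z\|_*^2$ for all $z$. This form is negative on the unstable eigenspace. For $\tau\ge\tau_0$ and $\|z\|\le\epsilon_0$, with $\epsilon_0$ small, (\ref{Tame}) and (\ref{Energy}) give
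\[
\frac{d\cE}{d\tau}\le2\lambda_*\cE-\left[2c_0-{\rm const}\,(\delta+\|z\|)\right]\|z\|_*^2\le2\lambda_*\cE .
\]
Take a harmonic on which $\cE<0$, run (\ref{Linear}) backward from $\tau_0$ to $0$, and use $\epsilon$ times the result as initial data. By (\ref{Approx}), $\cE(z(\tau_0))<0$ for small $\epsilon$. Then $-\cE$ grows at least as fast as $e^{2\lambda_*\tau}$. Since $|\cE|\lesssim\|z\|^2$, the solution must reach $\|z\|=\epsilon_0$.

For (I) we need the motion of the dipole to third order. We obtain it in the manner of a center manifold reduction~\cite{Carr}, estimating the remainder directly. At $z=x$ the wall is round, so $N=g$, $q=1$, $v=0$ and $v_n=1/(1+x)$. The conditions on (\ref{Shape}) give $\Lambda=1-p^2/3+O(p^4)$ and ${\bf e}=-{\bf p}+O(p^3)$, whence $w(x)=\nabla x+O(p^3)$. The right side of (\ref{Thickness}) is $2-2\Lambda$, and $|\nabla x|^2=p^2-x^2$. Therefore
\begin{equation}
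Q(x)-T_{w(x)}x=(S,S)+O(p^3),\qquad S\equiv x^2-\tfrac13p^2=\tfrac23p^2P_2({\bf p}\cdot\om/p). \label{Forcing}
\end{equation}
This quadrupolar forcing is balanced by
\[
\Phi({\bf p})=\left(-\frac{S}{B_2},\ \frac{A_2+B_2}{B_2}\,S\right),\qquad M_0\Phi=-(S,S).
\]
We accordingly write $z=x+\zeta$ with $\zeta=\Phi({\bf p})+\xi$, where $\xi$ has no dipole part.

Observe that the right side of (\ref{Thickness}) is a combination, with spatially constant coefficients, of $q^\beta$ and $q^\alpha\tr N$. These two functions depend on $\eta$ alone, and their linear parts contain only $l\ge2$. Their dipole parts are thus $O(|\eta|_4^2)$, and the leading motion of the dipole comes from transport. We have $w=\nabla x-\rho\nabla\eta+O(\|z\|\|\zeta\|+p^3)$ in $H^2$, and $|\nabla x|^2$ has no dipole part. With $\Pi_1$ the projection on $l=1$, it follows that
\[
x_\tau=-\Pi_1\left[\nabla x\cdot\nabla(\theta-x-\rho\eta)\right]+O(\|\zeta\|^2+p^4).
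\]
The contribution of $\Phi$ to $\theta-x-\rho\eta$ is $\Sigma S/B_2$. Since $\nabla x\cdot\nabla S=2x(p^2-x^2)$ and $\Pi_1x^3=\frac35p^2x$, we arrive at
\begin{equation}
{\bf p}_\tau=-\kappa p^2{\bf p}+O\left(p\|\xi\|+\|\xi\|^2+p^4\right),\qquad \kappa=\frac{4\Sigma}{5B_2}. \label{Dipole}
\end{equation}
The essential point is that $\kappa>0$ throughout the region (\ref{Criterion}), because $A_2$, $B_2$ and $\rho$ are all positive there.

By (\ref{Abstract}) and (\ref{Forcing}), the remainder obeys $\xi_\tau=M_0\xi-T_w\xi+F$ with $w=w(z)$ and
\[
F=(M_\delta-M_0)\zeta+Q(z)-Q(x)-T_w\Phi-T_{w-w(x)}x-x_\tau-\Phi_\tau+O(p^3).
\]
Equations (\ref{Tame}) and (\ref{Dipole}) give $|F|_3\lesssim(\delta+p)p^2+(\delta+\|z\|)\|\xi\|_*$. All modes with $l\neq1$ decay, so Lyapunov's equation now supplies a {\it positive} $\cE$ for which (\ref{Coercive}) holds whenever $\xi$ has no dipole. For $\tau\ge\tau_0$ and small $\|z\|$, (\ref{Energy}) becomes
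\begin{equation}
\frac{d\cE(\xi)}{d\tau}\le-c_0\|\xi\|_*^2+{\rm const}\,(\delta+p)^2p^4. \label{Slaved}
\end{equation}
Meanwhile, (\ref{Dipole}) implies $dp^2/d\tau\le-\kappa p^4+{\rm const}\,\|\xi\|^2$. Let $V=p^2+K\cE(\xi)$ with $K$ a large constant, so that $V$ is comparable to $\|z\|^2$. Once $\delta$ and $\|z\|$ are small enough,
\[
\frac{dV}{d\tau}\le-\tfrac12\kappa p^4-\|\xi\|^2\le-c_0V^2 .
\]
The solution therefore stays small, exists for all $\tau$, and tends to zero.

It remains to find the rate. Consider the region where $p\ne0$ and $u\equiv\cE(\xi)/p^4\le K'$, for a fixed $K'\ge1$. There $|{\bf p}_\tau|\lesssim p^3$, so $p$ cannot vanish in finite $\tau$. For small $p$, (\ref{Slaved}) gives
\[
u_\tau\le-c_0u+{\rm const}\,(\delta+p)^2 .
\]
A solution which enters the region at some $\tau\ge\tau_0$ thus stays in it, and $u\to0$. Then $\|\xi\|=o(p^2)$ and $(p^{-2})_\tau\to2\kappa$. Together with $\eta=-S/B_2+o(p^2)$, this is (\ref{LogLaw}). If the solution never enters the region with $K'=1$, then $p^4\le\cE$ for all $\tau\ge\tau_0$. In that case (\ref{Slaved}) makes $\cE$, and with it $p$, decay exponentially in $\tau$. Finally, by (\ref{Approx}), a small pure dipole lies in the region at $\tau_0$, with $K'$ independent of its size. This completes the proof of (I).

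We turn to (III). Solutions of both kinds satisfy
\begin{equation}
(M_0+\Omega\partial_\phi)z+Q(z)-T_wz=0, \label{Steady}
\end{equation}
with $\Omega=0$ in case (a). As usual in bifurcation with symmetry~\cite{Golubitsky}, we restrict the class of functions. We always impose symmetry under $\vartheta\to\pi-\vartheta$. In (a) we add axisymmetry if $l$ is even, and symmetry under $\phi\to\phi+2\pi/l$ and $\phi\to-\phi$ if $l$ is odd. In (b) we add only $\phi\to\phi+2\pi/l$. None of these classes contains a dipole, and the linear operator is invertible in degree $0$. On a harmonic of degree $j\ge2$ proportional to $e^{im\phi}$, its first row determines $\theta$ from $\eta$, and its second row then multiplies $\eta$ by
\[
\Delta_{jm}=B_j-m^2\Omega^2-im\Omega A_j .
\]

In (a), at $\beta=\alpha-\frac12(l+2)$, only $B_l$ vanishes, and $Y$ is the only harmonic of degree $l$ in the class. We let $\gamma$ be the deviation of $\beta$ from this value, and note that $\partial B_l/\partial\gamma\ne0$. In (b), at $\alpha=\alpha_l$ and $l\Omega=\sqrt{B_l}$, every $B_j$ is positive and only $A_l$ vanishes. Hence $\Delta_{jm}=0$ only for $j=|m|=l$. We let $\gamma$ be the deviation of $(\alpha,\Omega)$ at fixed $\alpha-\beta$, and note that $\gamma\mapsto\Delta_{ll}\in\mathbb C$ has an invertible derivative.

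In either case, write the linear operator as ${\cal M}+\gamma\cdot{\cal M}'$, and let $z_0$ be the null vector of ${\cal M}$ with the shape stated in (III). Put $z=s(z_0+\xi)$, where the shape part of $\xi$ is orthogonal to the critical harmonics. Equation (\ref{Steady}) is the case $\sigma=1$ of
\begin{equation}
{\cal M}\xi+\gamma\cdot{\cal M}'z_0=\sigma\left[-\gamma\cdot{\cal M}'\xi-Q(z)/s+T_{w(z)}(z_0+\xi)\right]. \label{Homotopy}
\end{equation}
The loss of a derivative in $T_w$ prevents a direct use of the implicit function theorem, so we use a degree argument. Project (\ref{Homotopy}) onto degrees at most $J$, where $J>l_0>l$. By what was just shown, the left side is an invertible linear function of $(\xi,\gamma)$.

Consider a solution with $0\le\sigma\le1$ and $y\equiv\|\xi\|_*+|\gamma|\le1$. By (\ref{Tame}), $|Q(z)/s|_3+|w|_3\lesssim|s|$. Inverting the finitely many blocks below $l_0$ bounds $|\gamma|$ and the low part of $\xi$ by ${\rm const}\,(y^2+|s|)$. For the high part $\xi_{\rm hi}$, we pair (\ref{Homotopy}) with $\xi_{\rm hi}$ in $\cE$. The terms in $\partial_\phi$ drop out because $\cE$ is rotation-invariant. Then (\ref{Coercive}) and (\ref{Transport}) give $\|\xi_{\rm hi}\|_*^2\lesssim(y^2+|s|)y$. Altogether,
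\[
y\lesssim y^2+|s|,\qquad\text{uniformly in $J$ and $\sigma$}.
\]
For a large constant $K$ and all small $s$, there is thus no solution on the boundary of the ball $y\le K|s|$. The Brouwer degree is $\pm1$ at $\sigma=0$, so the ball contains a solution at $\sigma=1$. As $J\to\infty$ these solutions are bounded in $H^5\times H^3$, and a subsequence converges in $H^4\times H^2$. The limit solves (\ref{Steady}) with $\|\xi\|_*+|\gamma|\le K|s|$, which proves (III).

The direction of the first stationary bifurcation can also be found. For the solutions (a) with $l=2$, a short calculation~\cite{SpheroidNote} gives
\begin{equation}
B_2=\tfrac67\,(6+\rho A_2)\,s+O(s^2). \label{Transcritical}
\end{equation}
When $A_2>0$, these cells are elongated on the stable side of the threshold and flattened on the unstable side.

The loss of roundness in this model is thus controlled by the two explicit inequalities (\ref{Criterion}), at the nonlinear level as well as the linear one. The theory predicts that the stationary instability needs loosening to outrun deposition, so that its incipient tips are thin. It also predicts that a stable cell keeps a long memory of a lopsided wall, with a slight flattening whose size is independent of the initial amplitude. These are statements about nearly spherical cells in the membrane limit, and they leave the planar bending instability of Ref.~\cite{KL} untouched. We have not treated equality in (\ref{Criterion}) or the stability of the lobed solutions. The deep clefts and repeated tip splitting of a mature {\it Micrasterias} involve nonconvex walls, for which bending will have to be restored.

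\begin{thebibliography}{99}
\bibitem{PeakNote} Let $\alpha\to\infty$ with $\beta=O(\alpha)$. Unstable modes have $l=O(\alpha)$ and $B_l=O(\alpha^2)$, and $\operatorname{Re}\lambda_+\le\max(-A_l,0)+|B_l|^{1/2}$. The maximum of $-A_l$ is asymptotic to $\alpha^2/4\mu$. The fastest mode therefore has $-A_l$ of order $\alpha^2$, and in that range $\lambda_+=-A_l+O(1)$. Finally, $-A_l$ is a parabola in $l$ of fixed curvature, with vertex at $(\alpha/\mu-1)/2$.
\bibitem{TransportNote} Let $\xi=(\eta,\theta)$. Apart from finitely many modes, the $\theta\theta$ part of $\cE(T_w\xi,\xi)$ is $\int\nabla\Delta(w\cdot\nabla\theta)\cdot\nabla\Delta\theta$. The term with four derivatives on $\theta$ integrates to $-\frac12\int(\operatorname{div}w)|\nabla\Delta\theta|^2$. The other top-order products are $\nabla w\,\nabla^3\theta$, $\nabla^2w\,\nabla^2\theta$ and $\nabla^3w\,\nabla\theta$. Their $L^2$ norms are $\lesssim|w|_3|\theta|_3$, since $H^2\subset L^\infty$ and $H^1\subset L^4$. The cross term is $\lesssim|\eta|_4|w\cdot\nabla\theta|_2$. The second bound in (\ref{Transport}) is the Cauchy--Schwarz inequality, with five derivatives placed on $\eta$ in the $\eta\eta$ part.
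\bibitem{SpheroidNote} The quadratic part of the right side of (\ref{Thickness}) can be evaluated at $\alpha-\beta=2$ on a spheroid with $\eta=sP_2+O(s^2)$, since $B_2=0$ there. Let $\kappa_1,\kappa_2$ be its meridional and azimuthal curvatures, and put $\varsigma=\kappa_1/\kappa_2=1-3s\sin^2\vartheta+O(s^2)$. The membrane tensions give $\tr N=(3-\varsigma)/\kappa_2$. The charge density on a conducting ellipsoid gives $q\propto(\kappa_1\kappa_2)^{1/4}$. Hence $q^2\tr N\propto\sqrt\varsigma\,(3-\varsigma)=2-\frac34(\varsigma-1)^2+O(s^3)$, and the right side of (\ref{Thickness}) is a constant plus $\frac{27}4s^2\sin^4\vartheta+O(s^3)$. To leading order $\theta=-A_2sP_2$ and $w=-\rho s\nabla P_2$, so $w\cdot\nabla\theta=\rho A_2s^2|\nabla P_2|^2+O(s^3)$. The $P_2$ components of $\sin^4\vartheta$ and $|\nabla P_2|^2$ are $-16/21$ and $6/7$. Projecting the steady thickness equation on $P_2$ gives $B_2s=(\frac{36}7+\frac67\rho A_2)s^2+O(s^3)$.
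\end{thebibliography}

\end{document}
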